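# Realizing Dichotomous Ordinal Graphs without a $K_5$ Minor

Claude

*Autonomous unpublished manuscript*

**Abstract.** A graph is *pandichotomous* in a metric space if, however its edges are labelled *short* and *long*, its vertices can be placed so that all long edges exceed all short edges in length. We prove that every planar graph, and more generally every graph without a $K_5$ minor, is pandichotomous on the sphere $\mathcal S^2$ and in $\mathbb R^3$. For planar graphs, the best published bounds we know of were $\mathcal S^4$ and $\mathbb R^5$. The spherical dimension is optimal already for planar graphs, and the Euclidean dimension is optimal for graphs without a $K_5$ minor.

Further, every graph of treewidth at most three is pandichotomous in $\mathbb R^2$. This answers the question of Angelini et al. (SoCG 2025) on planar 3-trees. Whether every planar graph is pandichotomous in $\mathbb R^2$ remains open.

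## 1 Introduction

Ordinal embedding asks for a point set that agrees with given comparisons between distances. The subject goes back to Shepard [12] and Kruskal [8]. Its simplest instances have only two classes of distances, as when voters approve or reject options [11].

Such an instance is a *dichotomous ordinal graph*: a finite simple graph whose edges are labelled *short* or *long*. A *geometric realization* places the vertices in a metric space so that some threshold separates the lengths of the short edges from those of the long edges. Non-adjacent pairs are unconstrained. A graph $G$ is *pandichotomous* in a space if every labelling has a realization there. The least $d$ for which this holds in $\mathbb R^d$ is denoted $\mathrm{ped}(G)$, and the least $d$ for which it holds on $\mathcal S^d$ is denoted $\mathrm{psd}(G)$.

Alam, Kobourov, Pupyrev, and Toeniskoetter [1] began the study of this notion in the plane and showed that series-parallel graphs are pandichotomous there. Angelini, Bekos, Gronemann, and Symvonis [2] added the 2-degenerate graphs, the subcubic graphs, and the double wheels.

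Angelini et al. [3] proved that $d$-degenerate graphs, $d\ge2$, are pandichotomous on $\mathcal S^{d-1}$ and in $\mathbb R^d$, and that degeneracy determines both dimensions up to a constant factor. This gives $\mathcal S^4$ and $\mathbb R^5$ for planar graphs, and $\mathcal S^2$ and $\mathbb R^3$ for planar bipartite graphs and 3-trees. Their first open question asks whether planar graphs, planar 3-trees, or planar bipartite graphs are pandichotomous in $\mathbb R^2$. All obstructions for the plane in [2, 3] have a $K_5$ minor.

Two other lines of work are close to ours. Maldonado, Martínez-Sandoval, Raggi, and Roldán-Pensado [9] realize every linear order of the edges of a $d$-tree in $\mathbb R^d$. And realizations on $\mathcal S^1$ with threshold $\pi/2$ exist exactly for the signed graphs of circular chromatic number less than four, in the sense of Naserasr, Wang, and Zhu [10]. Signed planar graphs can have circular chromatic number five [15]. In contrast, Kardoš, Narboni, Naserasr, and Wang [6] proved that it is less than four for signed planar bipartite graphs.

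**Results.** In Section 3 we show that every graph without a $K_5$ minor is pandichotomous on $\mathcal S^2$ and in $\mathbb R^3$ (Theorem 3). Specifically, for any prescribed signs on the edges there are vectors in $\mathbb R^3$ whose inner products have these signs. The proof does not use the Four Colour Theorem.

In Section 4 we realize all graphs of treewidth at most three in $\mathbb R^2$ (Theorem 7). We also point out that the planar bipartite case of the question in [3] follows from [6].

In Section 5 we construct a graph of treewidth four without a $K_5$ minor that is not pandichotomous in $\mathbb R^2$ (Theorem 11). Thus neither Euclidean result can be improved, in dimension or in treewidth respectively. We obtain the following values.

| class | maximum of psd | maximum of ped |
|---|---|---|
| treewidth at most three | 2 | 2 |
| planar | 2 | 2 or 3 |
| no $K_5$ minor | 2 | 3 |

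## 2 Preliminaries

In $\mathbb R^2$ we use the threshold $1$ and assume that no edge has length exactly $1$. Two points are *short* or *long* to each other if their distance is less or greater than $1$. All constraints are strict, so coinciding vertices can be separated by a perturbation.

We write $|xy|$ for the distance, $D(x)$ for the closed unit disk around $x$, and $e(\alpha)=(\cos\alpha,\sin\alpha)$. The circumradius of a triple is $R(x,y,z)$; it is infinite for collinear triples. If $0<|xy|<2$, the *tips* of $xy$ are the two points of $\partial D(x)\cap\partial D(y)$. The inscribed angle theorem gives the following.

**Observation 1.** We have $R(x,y,z)<1$ if and only if $z$ is short to one tip of $xy$ and long to the other.

We often apply this to a triple near three points on a unit-circle arc shorter than a semicircle. Let $o$ be the tip of two of the points that lies near the centre. Then $R<1$ means that the third point is short to $o$ if it is an end of the arc, and long to $o$ if it is the middle point.

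For $z=(1-\tau)x+\tau y$, Stewart's formula states
$$|pz|^2=(1-\tau)|px|^2+\tau|py|^2-\tau(1-\tau)|xy|^2. \tag{1}$$
Together with the parallelogram inequality it yields the following.

**Observation 2.** Let $0<|xy|<2$.

(a) If $p,p'\in D(x)\cap D(y)$, then $|pp'|^2+|xy|^2\le4$.

(b) If $p,p'$ have distance at least $1$ from $x$ and $y$, and the segments $pp'$ and $xy$ meet, then $|pp'|^2+|xy|^2\ge4$.

In both cases, equality holds only if $p$ and $p'$ are the two tips of $xy$.

## 3 Realizations on the Sphere

In this section we prove the following theorem.

**Theorem 3.** Every graph without a $K_5$ minor is pandichotomous on $\mathcal S^2$ and in $\mathbb R^3$.

We place the vertices on the unit sphere. A short edge is *satisfied* if its ends have positive inner product, and a long edge is satisfied if they have negative inner product. A placement satisfying all edges is a realization both on $\mathcal S^2$ and in $\mathbb R^3$.

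We follow the pattern of Thomassen's induction for 5-choosability [13]; see also [7] for a variant that sets aside a forest. In place of two reserved colours, we reserve two antipodal points. The difficulty is that vertices may be forced onto the same axis. We deal with this by placing the outer vertices in a game.

A point of $\mathcal S^2$ is *rational* if it is a multiple of a vector in $\mathbb Q^3$. It is *generic* if it is orthogonal to no rational point. Generic points are dense in $\mathcal S^2$. If $e$ is rational, then rational points are dense in the great circle $e^\perp$.

Let $G$ be a labelled plane graph with outer cycle $v_1\dots v_k$ whose inner faces are triangles. We also allow $G$ to be the single edge $v_1v_2$. We are given a rational point $x_1$, a generic point $x_2$, and rational points $e_3,\dots,e_k\ne\pm x_1$. Two players play rounds $i=3,\dots,k$:

1. Builder offers an open set $U_i\subset\mathcal S^2$ that meets $e_i^\perp$.
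2. Spoiler picks a generic point $x_i\in U_i$.

Builder wins if the placement $v_i\mapsto x_i$ extends to the inner vertices so that every edge other than $v_1v_2$ is satisfied.

**Lemma 4.** Builder has a winning strategy.

*Proof.* We use induction on the number of vertices. For a single edge there is nothing to do.

*Case 1: There is a chord $v_jv_k$, where $2\le j\le k-2$.* The chord splits $G$ into a graph $G_1$ with outer cycle $v_1\dots v_jv_k$ and a graph $G_2$ with outer cycle $v_kv_j\dots v_{k-1}$.

Builder follows her strategy for $G_1$ up to round $j$. This strategy next proposes a set $U$ for $v_k$, which she does not offer yet. She chooses a rational point $q\in U\cap e_k^\perp$ different from $\pm e_{j+1},\dots,\pm e_{k-1}$. In rounds $j+1,\dots,k-1$ she follows her strategy for $G_2$, with $q$ and $x_j$ as the two given points.

The result is a placement of $G_2$, with $v_k$ at $q$, that satisfies all edges except possibly the chord. These edges stay satisfied while $v_k$ moves in a small open neighbourhood $U_k\subset U$ of $q$. Builder offers $U_k$. Spoiler's answer is a legal last move in the game for $G_1$, so $G_1$ can be completed too, including the chord.

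*Case 2: There is no chord at $v_k$.* Let $v_{k-1},u_1,\dots,u_r,v_1$ be the neighbours of $v_k$, in order. Then $G'=G-v_k$ has outer cycle $v_1\dots v_{k-1}u_1\dots u_r$, or it is a single edge. Let $\ell$ be the unit vector in direction $x_1\times e_k$. It is rational and different from $\pm x_1$. We assign $\ell$ to each $u_i$ and obtain a game on $G'$.

Builder follows her strategy for $G'$ up to round $k-1$. As $x_{k-1}$ is generic, there is a $z\in\{\ell,-\ell\}$ such that placing $v_k$ at $z$ satisfies $v_kv_{k-1}$.

She now finishes the game on $G'$ by herself, taking the role of Spoiler. The open set offered for $u_i$ meets $\ell^\perp$, so it contains generic points on both sides of $\ell^\perp$. She picks one that satisfies $u_iv_k$ with $v_k$ at $z$. This gives a winning placement of $G'$.

There is an open neighbourhood $W$ of $z$ in which $v_k$ satisfies its edges to $v_{k-1},u_1,\dots,u_r$. Let $U_k$ be the part of $W$ in which $v_kv_1$ is also satisfied. The distinct great circles $x_1^\perp$ and $e_k^\perp$ cross at $z$, so $U_k$ meets $e_k^\perp$. Builder offers $U_k$ and wins. ∎

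**Corollary 5.** For every labelled plane triangulation, a dense set of placements of the outer triangle extends to a placement that satisfies all inner edges.

*Proof.* Let $v_0v_1v_2$ be the outer triangle. Place $v_0$ and $v_1$ at non-parallel rational points $x_0$ and $x_1$, and place $v_2$ at a generic point. Such placements are dense. Play the game on the graph without $v_0$, with all $e_i=x_0$. In each round, let Spoiler choose the side of $x_0^\perp$ that satisfies $v_0v_i$. ∎

*Proof of Theorem 3.* We may assume that the graph is edge-maximal without a $K_5$ minor and has at least four vertices. By Wagner's theorem [14] (see [4, Theorem 7.3.4]), it is obtained from plane triangulations and copies of a cubic graph on eight vertices by pasting along triangles and edges. We add the pieces one at a time, so that each meets the earlier ones in a triangle or an edge. At every stage the satisfying placements form an open set, so we may perturb them.

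A vertex with at most three placed neighbours can always be added: perturb the neighbours to be linearly independent, and prescribe the inner products with them. This is the greedy step of [3]. It handles the cubic pieces.

In a triangulation, it also lets us assume that the part already placed is a triangle. We then perturb and apply Corollary 5, first to the inside of that triangle and then to its outside. ∎

**Corollary 6.** The maximum of $\mathrm{psd}(G)$ over all planar graphs is $2$.

*Proof.* Consider two disjoint copies of $K_4$ on $\mathcal S^1$. Label all edges of the first copy long. This forces a threshold $\delta<\pi/2$.

In the second copy, let two disjoint edges $ab$ and $uv$ be long and the others short. The points within distance $\delta$ of both $a$ and $b$ form an arc of length less than $\delta$. So $uv$ cannot be long. ∎

## 4 Graphs of Treewidth Three

**Theorem 7.** Every graph of treewidth at most three is pandichotomous in $\mathbb R^2$.

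A *pattern* for a triple of points prescribes short (S) or long (L) for each of the three points. Its *cell* is the set of points that obey the prescription. A triple is *strict* if none of its sides has length $1$.

We define open sets $\mathcal G_0\supseteq\mathcal G_1\supseteq\cdots$ of triples. The set $\mathcal G_0$ contains all triples. Call $(a,b,c)$ *$n$-extendable* if every cell contains a point $p$ with
$$(p,a,b),\ (p,a,c),\ (p,b,c)\in\mathcal G_n.$$
Let $\mathcal G_{n+1}$ be the interior of the set of triples that are $n$-extendable or not strict. Since $\mathcal G_n$ is open, it suffices to find $p$ in the closure of the cell.

We show that five types of triples reproduce one another. Triples are taken up to congruence and reordering.

- **Type I**, with $60^\circ<\theta<120^\circ$: triples $(a,b,c)$ near $(0,e(\theta),e(0))$.
- **Type J**, with $0<\theta<60^\circ$: *admissible* triples $(a,b,c)$ near $(0,e(\theta),e(0))$, as defined below.
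- **Type P**, with $0<\theta<60^\circ$: triples with $R<1$ near $(e(0),e(\theta),e(\theta+60^\circ))$.
- **Type Q**, with $0<\theta<60^\circ$: triples with $R<1$ near $(e(0),e(\theta),e(60^\circ))$.
- **Type Z**, with $30^\circ<\psi<150^\circ$ and $\psi\neq90^\circ$: triples $(x,y,z)$ with $|xy|>0$ near $0$, $|xz|$ near $1$, and $\angle yxz$ near $\psi$.

In types I and J we call $a$ the *apex*, and $ab$ and $ac$ the *legs*. For type J, let $o$ be the tip of $bc$ near $a$. Choose coordinates with $o=0$, $c=e(0)$, and $b=e(\theta)$, where $\theta$ now denotes the actual angle. Put $m=e(\theta+60^\circ)$ and $m'=e(-60^\circ)$. The triple is *admissible* if $|am|>1$ or $|am'|>1$. All five types are defined by open conditions.

**Observation 8.** (a) If one leg has length at least $1$, and the legs do not both have length $1$, then the triple is admissible.

(b) If $|am|\ge1$, $|am'|>1$, and $a$ is close to $o$, then $a$ is long to $e(60^\circ)$.

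*Proof.* Each $v\in\{b,c,e(60^\circ)\}$ equals $\lambda m+\mu m'$ with $\lambda,\mu>0$ and $\lambda+\mu>1$. Also, $a\in D(v)$ means $2\langle a,v\rangle\ge|a|^2$. So every $a\ne o$ in $D(m)\cap D(m')$ is short to $b$ and $c$, which proves (a).

In (b), both $\langle a,m\rangle$ and $\langle a,m'\rangle$ are at most $|a|^2/2$. Hence one of them is negative and of order $|a|$, and $\langle a,e(60^\circ)\rangle<0$. ∎

**Lemma 9.** For every $n$, every type, and every value of its parameter, all triples of this type that are sufficiently near the model belong to $\mathcal G_n$.

*Proof.* The case $n=0$ is trivial. Assume the statement for $n$. We show that strict triples sufficiently near a model are $n$-extendable. Below, $\varepsilon>0$ is a small constant. It is fixed first, and the given triple is then assumed to be much nearer to its model. A star in a pattern stands for both S and L.

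The induction hypothesis has the following consequence.

> **(T)** Let $p$ be a tip of $xy$, where $0<|xy|<\sqrt3$ and $|xy|\ne1$. Each of the four regions formed by $\partial D(x)$ and $\partial D(y)$ contains points $p^*$ arbitrarily close to $p$ with $(p^*,x,y)\in\mathcal G_n$.

Indeed, if $|xy|>1$, the triple has type I. Otherwise, move $p$ slightly along the boundary of the region and use Observation 8(a).

*Types I and J, patterns short to the apex.* Take $p=a+\varepsilon e(\alpha)$. Then $p$ is short to $c$ if $\cos\alpha>0$ and long to $c$ if $\cos\alpha<0$. The same holds for $b$ with $\cos(\alpha-\theta)$.

For type I, use the four values $\alpha=\theta/2+k\cdot90^\circ$. For type J, use one value from each of the intervals
$$(\theta+30^\circ,\,90^\circ),\qquad(90^\circ,\,\theta+90^\circ),\qquad(\theta+90^\circ,\,150^\circ).$$
These give three patterns, and the fourth follows by symmetry.

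In all cases, $(a,p,b)$ and $(a,p,c)$ have type Z. The triple $(p,b,c)$ has the original type. For type J it is admissible because $\langle e(\alpha),m'\rangle<0$.

*Type I, patterns long to the apex.* Let $p$ be the tip of $bc$ near $b+c$. It is long to $a$ and lies in the closure of all four cells. The new triples have type I, with angles $\theta$, $180^\circ-\theta$, and $180^\circ-\theta$.

*Type J, patterns long to the apex.* By symmetry assume $|am'|>1$. We write patterns in the order $a,b,c$.

For LL∗, let $p$ be the tip of $ac$ near $m'$. The point $m'$ lies on $\partial D(c)\cap\partial D(o)$ and outside $D(a)$. Hence $p$ lies inside $D(o)$, and $(b,c,p)$ has type P. The triple $(p,a,b)$ has type I, and (T) handles $(p,a,c)$.

For LS∗ with $|am|\ge1$, let $p$ be the tip of $ac$ near $e(60^\circ)$. By Observation 8(b), it again lies inside $D(o)$, so $(c,b,p)$ has type Q. The triple $(p,a,b)$ has type J by Observation 8(a), and (T) handles $(p,a,c)$.

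For LS∗ with $|am|<1$, start from $p=c+m$. This point lies on $\partial D(c)$, is short to $b$, and is long to $a$. (It comes from the configuration of Johnson's three-circle theorem [5].) We check the three new triples.

- The triple $(p,a,c)$ has type I, with angle $120^\circ-\theta$ at $c$.
- The points $o,b,p$ lie on $\partial D(m)$ with consecutive arcs $60^\circ$ and $60^\circ-\theta$. As $a$ is inside $D(m)$, the triple $(p,b,a)$ has type P.
- The points $p,b,c$ lie on $\partial D(b+c)$ with consecutive arcs $60^\circ-\theta$ and $\theta$. Moving $p$ slightly along $\partial D(c)$ into $D(b+c)$ makes this triple one of type Q.

*Type Z.* Exchanging $x$ and $y$ if necessary, assume $\psi<90^\circ$. Let $y-x$ have direction $0$, and let $z-x$ be near $e(\psi)$. Choose $p$ as follows.

| pattern at $x,y$ | $p$ | $\alpha$ if short to $z$ | $\alpha$ if long to $z$ |
|---|---|---|---|
| SL | $x+e(\alpha)$ | $(90^\circ,\psi+60^\circ)$ | $(\psi+60^\circ,150^\circ)$ |
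| LS | $y+e(\alpha)$ | $(30^\circ,90^\circ)\setminus\{\psi\}$ | $(\psi-120^\circ,-30^\circ)$ |
| SS | $x+(1-\varepsilon)e(\alpha)$ | as for SL | as for SL |
| LL | $x+(1+\varepsilon)e(\alpha)$ | as for SL | as for SL |

Then $(x,y,p)$ has type Z. The triples $(x,z,p)$ and $(y,z,p)$ have type J in the third column and type I in the fourth. Admissibility follows from Observation 8(a). In the last two rows we apply it to the model and use openness.

*Types P and Q.* Call the points $x,y,z$, in the order of the model, and write patterns in this order. A *step* is a move of length $\varepsilon$ along the named circle, starting near the given point in the given direction.

| type | pattern | $p$ | $(p,x,y)$ | $(p,x,z)$ | $(p,y,z)$ |
|---|---|---|---|---|---|
| P | S∗∗ | tip of $yz$ near $0$ | J | I | (T) |
| P | L∗S | step on $\partial D(y)$ from $0$, direction $\theta+90^\circ$ | J | I | J |
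| P | LLL | step on $\partial D(z)$ from $0$, direction $\theta+150^\circ$ | J | I | I |
| P | LSL | $x+z+\varepsilon e(\theta)$ | Q | I | J |
| Q | ∗L∗ | tip of $xz$ near $0$ | J | (T) | J |
| Q | SSS | step on $\partial D(x)$ from $0$, direction $90^\circ$ | J | J | J |
| Q | ∗SL | step on $\partial D(x)$ from $x+y$, direction $\theta+90^\circ$ | J | I | P |

The remaining pattern LSS for type Q is symmetric to the last row.

In the two rows that use tips, the pattern follows from $R(x,y,z)<1$ and Observation 1. In the other rows, it is read off from the model and the first-order effect of the displacement.

Every entry J is admissible by Observation 8(a), except for $(p,y,z)$ in row SSS. There the relevant point $m'$ is $e(\theta-60^\circ)$, and $\langle e(90^\circ),m'\rangle<0$.

Two entries remain to be checked, and we do so in the model.

- In row LSL, the points $x+z,\,y,\,x$ lie on $\partial D(x+y)$ at angles $\theta+120^\circ$, $180^\circ$, $\theta+180^\circ$. The displacement moves the end $x+z$ into this disk, so we obtain type Q.
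- In row ∗SL, the points $z,\,y,\,x+y$ lie on $\partial D(y+z)$ at angles $\theta+180^\circ$, $240^\circ$, $300^\circ$. The step moves the end $x+y$ into this disk, so we obtain type P. ∎

*Proof of Theorem 7.* The graph is a subgraph of a graph built from an auxiliary triangle in $N$ steps, each of which adds a vertex adjacent to an existing triangle. By Lemma 9, we can place the auxiliary triangle on a strict triple in $\mathcal G_N$. We then add the vertices in order, each in its required cell, so that after $k$ steps all triangles are strict and lie in $\mathcal G_{N-k}$. ∎

The bipartite part of the question in [3] only requires a translation of a known theorem.

**Corollary 10** (of [6])**.** Every planar bipartite graph is pandichotomous on $\mathcal S^1$ and in $\mathbb R^2$.

*Proof.* By [6], every signed planar bipartite simple graph maps to a circle of some circumference $r<4$ as follows. The ends of a positive edge have distance at least $1$, and each end of a negative edge has distance at least $1$ from the antipode of the other. Let the long edges be the positive ones. They span angles greater than $\pi/2$, and the short edges span angles less than $\pi/2$. ∎

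## 5 An Obstruction in the Plane

**Theorem 11.** There is a graph of treewidth four without a $K_5$ minor that is not pandichotomous in $\mathbb R^2$.

Let $G_0$ be a triangle of long edges. We obtain $G_{n+1}$ from $G_n$ as follows. Onto every triangle, and for every labelling of the new edges, we paste a new $K_4$ and a new octahedron. These graphs have no $K_5$ minor and have treewidth at most four. By Theorem 7, it suffices to show that one of them has no realization. Suppose for a contradiction that all of them have one.

Call a triple of points *$n$-good* if it is the image of a triangle of some $G_k$ in a realization of $G_{k+n}$. To pass to limits, fix a nonprincipal ultrafilter on $\mathbb N$. From now on, a point is a bounded sequence of points. Assertions refer to almost all indices, unless we say that they hold *in the limit*.

A triple is *good* if its $i$-th term is $n_i$-good for some $n_i\to\infty$. Every good triple can be extended by a $K_4$ or an octahedron, with any labelling, so that all new triangles are good. We call a triangle *large* if it is equilateral with side $\sqrt3$.

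**Lemma 12.** (a) A good triple has sides shorter than $\sqrt3$ and circumradius less than $1$.

(b) Four points with pairwise distances in $[1,\sqrt3]$ either form a large triangle with its centre, or are in strictly convex position and contain no large triangle.

(c) The limit of a good triple is not a large triangle.

*Proof.* (a) Given a side $ab$, add a point $u$ short to $a,b$, and then a point $v$ short to $a,b$ and long to $u$. Observation 2(a) gives $|ab|<\sqrt3$.

For a good triple $(x_1,x_2,x_3)$, the functions $f_i(p)=|px_i|^2-1$ take all eight sign patterns. If the triple were collinear, some nontrivial combination of the $f_i$ would be constant, which is impossible. So write the circumcentre as an affine combination $O=\sum\lambda_ix_i$. Then $\sum\lambda_if_i(p)=|pO|^2+R^2-1$. The left side takes negative values, so $R<1$.

(b) All angles are at most $120^\circ$, with equality only for sides $1,1,\sqrt3$. This settles the non-convex case. In the convex case, a diagonal crossing a side of a large triangle would have length at least $3/2+1/2$, by (1).

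(c) Otherwise, add a point long to all three corners. By (b) it tends to the centre, so it lies inside the triangle. It sees some side at an angle of at least $120^\circ$, and this side is longer than $\sqrt3$. ∎

Next we force a tiny edge together with a point on its bisector.

**Lemma 13.** There is a good triple $(u,u',y)$ such that, in the limit, $|uu'|=0$, $|uy|=1$, and $y-u$ is perpendicular to the direction of $u'-u$.

*Proof.* Let $M$ be the supremum of the limit lengths of sides of good triples. By a diagonal argument, it is attained by a side $ab$. We have $M\le\sqrt3$, and $M>1$ because of a $K_4$ with six long edges. Let $u$ be any point short to $a,b$ such that $(a,b,u)$ is good. Extend this triple by a point $v$ short to $a,b$ and long to $u$.

*Case 1: $M<\sqrt3$.* We first show that $u$ tends to a tip of $ab$. Extend $(a,u,v)$ by a point $p$ long to all three, and work in the limit. The triangle $auv$ is nondegenerate since $M>1$, and $uv$ is a longest side.

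For a corner $w$, let $o_w$ be the outer tip of the opposite side, and put $t_w=|wo_w|$. Let $s$ be the length of that side, $\Delta$ the area, and $\Sigma$ the sum of the squared sides. A direct computation gives
$$t_w^2=1+\Sigma/2-s^2+2\Delta\sqrt{4/s^2-1}.$$
This decreases in $s$, so $t_a\le t_w$ for every corner $w$.

The segment $ao_a$ crosses $uv$ at an interior point $z$. By (1),
$$M\le|az|+|zb|\le|az|+|zo_a|=t_a,$$
with equality only if $|bu|=|bv|=1$.

On the other hand, $p$ lies outside the triangle. For some corner $w$, the line $pw$ meets the opposite side in a point $z'$.

- If $z'$ lies between $p$ and $w$, then (1) gives $M\ge|pw|\ge|o_wz'|+|z'w|\ge t_w$.
- Otherwise $w$ lies between $p$ and $z'$, and $M\ge|pz'|\ge1+|wz'|\ge|o_wz'|+|z'w|\ge t_w$.

Hence $M=t_a$ and $|bu|=1$. By symmetry, $|au|=1$.

Now extend $(a,b,u)$ by a point $u'$ short to all three. It also tends to a tip of $ab$. The two tips are long to each other, so $|uu'|\to0$.

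Consider points $x$ that are short to exactly one of $u,u'$ and for which $(u,u',x)$ is good. In the limit they lie on $\partial D(u)$. Let $\rho(x)$ be the limit angle between $x-u$ and the line perpendicular to $u'-u$. Lemma 12(a) gives $\rho(x)\le60^\circ$.

Given such an $x$, take $x'$ long to $x$ with the same pattern at $u,u'$. Then take $x''$ short to $x'$ with the opposite pattern. Let $\theta<120^\circ$ be the central angle of a chord of length $M$. If $\rho(x)$ and $\rho(x')$ are positive, then $x$ and $x'$ lie near opposite ends of the same half-circle. Therefore
$$\rho(x)+\rho(x')\ge180^\circ-\theta,\qquad \rho(x')+\rho(x'')\le60^\circ.$$
So $\rho$ drops by at least $120^\circ-\theta$ from $x$ to $x''$. After finitely many repetitions we find a point $y$ with $\rho(y)=0$.

*Case 2: $M=\sqrt3$.* By Observation 2(a), the triple $(a,u,v)$ tends to a unit equilateral triangle. Extend it by a point $x$ short to $a$ and long to $u,v$. We claim that $|ax|\to0$.

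Suppose not. The tips of $au$ tend to $v$ and $a+u-v$, and those of $av$ tend to $u$ and $a+v-u$. In the limit, the unit disks around $a+u-v$ and $a+v-u$ share only $a$. By Observation 1 and symmetry, we may therefore assume that $x$ is short to the tip $o$ of $au$ that tends to $v$.

Then, in the limit, $u,a,x$ lie in this order on an arc of $\partial D(v)$ of at most $120^\circ$. But $u$ and $x$ are closer to $o$ than to $v$, whereas $a$ is closer to $v$ than to $o$. So the bisector of $o$ and $v$ tends to a line through $v$ that weakly separates $a$ from $u$ and $x$. This is impossible, and the claim follows.

In the limit, the angles $\angle xau$ and $\angle xav$ are at least $90^\circ$, so they sum to $300^\circ$. By Lemma 12(a), each is at most $150^\circ$. Hence both equal $150^\circ$.

Extend $(a,x,u)$ by a point $y$ long to $a$ and short to $x,u$. In the limit, $|ay|=1$, $\angle yax\le90^\circ$, and $\angle yau\le60^\circ$. So $\angle yax=90^\circ$, and $(a,x,y)$ is the desired triple. ∎

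A good triple is *long* if its three sides are long.

**Lemma 14.** Every long good triple contains a point $q$ in its interior that is short to all corners and has the following properties.

(a) The point $q$ forms a good triple with any two corners. It is long to every point that has distance at least $1$ from both ends of a side and lies on the outer side of its line.

(b) In the limit, let $X$ and $Y$ have distance at least $1$ from all corners, and let $|XY|\le\sqrt3$. Suppose that the segment $XY$ crosses the two sides at a corner $V$. Then $|XY|=\sqrt3$, and $V$ and $q$ are the tips of $XY$.

(c) Suppose in addition that, before passing to the limit, each of $X$ and $Y$ is long to both ends of the side next to it. Then $|XY|>\sqrt3$ before passing to the limit.

*Proof.* Extend the triple by a point $q$ short to all corners. Let $xy$ be a side, and let $O$ be the circumcentre of $(x,y,q)$.

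The points at least as close to $q$ as to both $x$ and $y$ form a wedge with apex $O$. It is bounded by the rays through the midpoints of $qx$ and $qy$. As $xy$ is the longest side of $xyq$, both rays point towards the side of the line $xy$ that contains $q$. So the wedge meets the other closed half-plane only within the triangle $xOy$. All points of that triangle are short to $x$ or $y$, because $R(x,y,q)<1$.

Hence every point of that half-plane with distance at least $1$ from $x$ and $y$ is long to $q$. In particular, the third corner is not in that half-plane. Thus $q$ is interior and (a) holds.

For (b), part (a) and continuity give $|qX|,|qY|\ge1$ in the limit. The segment $XY$ meets either $qV$, or both segments from $q$ to the other corners. By Observation 2(b), each segment that it meets has length $1$ and has tips $X,Y$. Only one of the three segments can have this property, so it is $qV$.

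For (c), apply Observation 2(b) before passing to the limit, using $|qV|<1$. ∎

*Proof of Theorem 11.* Take $(u,u',y)$ from Lemma 13. Let $t=0$ be the common limit of $u$ and $u'$, and let $d$ be the limit direction of $u'-u$. Extend the triple by a point $b$ long to all three, and let $r$ be the limit of $|tb|$. In the limit,
$$|b-y|\ge1,\qquad |b+y|^2=2r^2+2-|b-y|^2\ge1. \tag{2}$$

Exchanging $u$ and $u'$ if necessary, we arrange that $\langle b,d\rangle\le0$ if $r<\sqrt3$, and $\langle b,d\rangle\ge0$ if $r=\sqrt3$. In the latter case, the angle between $b$ and $d$ is exactly $60^\circ$. It is at least $60^\circ$ because $R(u,u',b)<1$, and at most $60^\circ$ by (2).

Paste onto $(u,u',b)$ the octahedron with equator $u,p,p',u'$ and poles $b,c$. Let $cu'$ be short and all other new edges long. From now on we work in the limit unless stated otherwise.

We have $|tc|=1$ and $\langle c,d\rangle\ge0$. So (2) implies
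$$|bc|\ge1\quad\text{if } r<\sqrt3. \tag{3}$$
All distances among $t,p,p',b,c$, except possibly $|bc|$, lie in $[1,\sqrt3]$. Each triple formed by $b$ or $c$ and two of $t,p,p'$ is the limit of a good triple. Except for $(t,p',c)$, it is the limit of a long one.

If $tpp'$ were large, then $b$ and $c$ would both be its centre, contrary to (3). By Lemma 12, each of $b$ and $c$ therefore forms a convex quadrilateral with $t,p,p'$. We say that it lies *beyond* the side of $tpp'$ that is a diagonal of this quadrilateral.

*Case 1: The points $b,c$ lie beyond the same side $AB$, and $|bc|\ge1$.* Let $C$ be the third corner. Neither of $b,c$ lies in the triangle formed by the other with $AB$. Otherwise that triangle would be large, by the angle argument of Lemma 12(b). So we have a convex pentagon $CAfgB$ with $\{f,g\}=\{b,c\}$.

Each $V\in\{A,f,g,B\}$ forms a triangle with its two non-neighbours. Lemma 14(b) applies to at least three of these four triangles, with the neighbours of $V$ as $X$ and $Y$. It shows that the pentagon has unit sides and an angle of $120^\circ$ at $V$. This happens at two consecutive vertices. Hence one of $|Cg|$, $|AB|$, $|fC|$ equals $2$, a contradiction.

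*Case 2: They lie beyond the same side, and $|bc|<1$.* By (3), we have $|tb|=\sqrt3$. For $x\in\{p,p'\}$, consider the point $q$ of the triple $(t,b,x)$. It has distance at least $1$ from the outer tip of $tb$. By Observation 2(a), it is the tip of $tb$ on the side of $x$.

Suppose first that $tb$ is a side of the quadrilateral formed by $t,b,p,p'$. Then both triples have the same point $q$. By Lemma 14(a), all four points lie on $\partial D(q)$. The side $tb$ takes an arc of $120^\circ$, and the other three sides take at least $60^\circ$ each. Both diagonals have length at most $\sqrt3$, so each of these three arcs is exactly $60^\circ$. The total is only $300^\circ$, a contradiction.

Otherwise, $b$ and $c$ lie beyond $pp'$. Since $|tc|=1$, Observation 2(b) gives $|pp'|=\sqrt3$ and $|tp|=|tp'|=1$.

We claim that $x=q$ for both choices of $x$. If not, then $R(b,q,x)\le1$, so $x$ is within distance $1$ of a tip of $bq$. These tips are $2q-t$ and $t+b-q$. But $x$ lies on $\partial D(t)$, on the same side of $tb$ as $q$, with $|xb|\ge1$. The only such point within distance $1$ of either tip is $q$.

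So $p$ and $p'$ are the tips of $tb$, and $|pp'|=1$, a contradiction.

*Case 3: The point $b$ lies beyond $AB$, and $c$ lies beyond $AC$.* All angles of the triangles $bAB$, $BAC$, $CAc$ are at least $30^\circ$. Also, $\angle bAC$ and $\angle CAc$ are at most $120^\circ$. Hence $\angle bAc\ge90^\circ$ and $|bc|>1$.

The segment $cB$ crosses both sides at $C$ of the triangle $ACb$. Likewise, $bC$ crosses both sides at $B$ of the triangle $ABc$. Lemma 14(b), applied to $ACb$, gives $|cB|=\sqrt3$. So $B\ne t$.

Three of the four remaining possibilities are excluded by Lemma 14(c), which produces an edge longer than $\sqrt3$:

| $(A,B,C)$ | long triple | $V$ | edge $XY$ |
|---|---|---|---|
| $(t,p',p)$ | $(u,p,b)$ | $p$ | $cp'$ |
| $(t,p,p')$ | $(u,p,c)$ | $p$ | $bp'$ |
| $(p',p,t)$ | $(p',p,c)$ | $p$ | $bu$ |

It remains to consider $(A,B,C)=(p,p',t)$. Lemma 14(b), applied to both triangles, shows that $c,t,p',b$ is a convex path with unit edges and angles of $120^\circ$. So $r=\sqrt3$.

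Measure directions at $t$ from $d$, with $b$ at $60^\circ$. Since $\langle c,d\rangle\ge0$, the point $c$ is at $-30^\circ$ and $p'$ is at $90^\circ$. Return to the sequences and put $\eta=|uu'|$. Then
$$|u'c|=|uc|-\big(\tfrac{\sqrt3}2+o(1)\big)\eta,\qquad |up'|=|u'p'|+o(\eta).$$

Move $p'$ by $o(\eta)$ away from the line $ub$, to a point $p^\circ$ that is long to $u$ and $b$. Let $q$ be the point of the triple $(u,p,b)$. By Lemma 14, both $c$ and $p^\circ$ are long to $q$, and $cp^\circ$ crosses $uq$ near its midpoint. Formula (1) gives a constant $\kappa>0$ with
$$|cp^\circ|\ge\sqrt3+\kappa(|uc|-1)+\kappa(|up^\circ|-1).$$
Both terms with $\kappa$ are positive, and $|cp'|<\sqrt3$. So both terms are $o(\eta)$. Thus the good triple $(u',c,p')$ has sides
$$|u'c|=1-\big(\tfrac{\sqrt3}2+o(1)\big)\eta,\qquad |u'p'|=1+o(\eta),\qquad |cp'|=\sqrt3+o(\eta).$$
By the law of cosines, its angle at $u'$ exceeds $120^\circ$ by an amount of order $\eta$. Hence its circumradius exceeds $1$, contradicting Lemma 12(a). ∎

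## 6 Conclusion

We determined the largest pandichotomic dimensions, spherical and Euclidean, of graphs without a $K_5$ minor and of graphs of treewidth three, as well as the largest spherical dimension of planar graphs. The following questions remain.

- Is every planar graph pandichotomous in $\mathbb R^2$? Our obstruction pastes many pieces onto one triangle, so it is not planar. It shows that a positive answer cannot come from a family of triangles that is closed under planar extensions.
- How small can an obstruction without a $K_5$ minor be? Our proof gives no explicit bound.
- Can the realizations of Theorem 3 be computed in polynomial time?
- Is every linear order of the edges of a planar graph realized by edge lengths in $\mathbb R^3$?
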